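\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\jh}{\hat\jmath}
\newcommand{\nh}{\hat n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\begin{abstract}
The emission source of a rare hadron is hidden inside the pair source that femtoscopy measures. A recent method extracts it from the event-by-event distribution of a conditioned correlation kernel. That method takes a reference source and a potential as inputs and leaves a systematic uncertainty of about $13\%$ for the $J/\psi$. Here we show that ordinary pair counts suffice and that, within the same emission model, the systematic error can be removed. For a Gaussian-plus-Cauchy reference source and a finite-range interaction in any finite number of partial waves, we derive an exact inversion of the correlation function on any momentum interval. A convex fit to the counts then converges to the true single-particle source, whatever its radial shape. With $M$ pairs, the error of the refolded correlation function falls as $M^{-1/2}$. The error of the source falls at least as fast as $\ln\ln M/\ln M$, and no event-by-event method can guarantee better than $1/\ln M$. For $S$-wave interactions we also prove that one correlation function determines the rare-particle source, the parameters of the reference source and the spin-averaged scattering amplitude together. The results are analytic and apply to $p$-$J/\psi$ pairs with the HAL QCD interaction.
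\end{abstract}

\title{Exact reconstruction of rare-particle sources from femtoscopic pair counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Intensity interferometry began as a way of sizing stars~\cite{HBT} and entered particle physics through pion correlations~\cite{GGLP}. With final-state interactions included~\cite{Koonin,LL}, it applies to any pair of hadrons. Under the name femtoscopy it is now used to measure both emission geometry and hadronic forces~\cite{Lisa,Fabbietti}.

ALICE data support a common source for light hadrons in $pp$ collisions~\cite{ALICE}. It is not known whether charmonium shares this source, and EPOS4 predicts a non-Gaussian $p$-$J/\psi$ pair source~\cite{Zhao}. A test requires the source of the $J/\psi$ alone, obtained without assuming its shape.

Shape-free methods include imaging~\cite{BD}, deblurring~\cite{Deblur}, neural networks~\cite{WangZhao} and Tikhonov regularization~\cite{Xiong1}, which has just been applied to measured $p$-$p$ correlations~\cite{Xiong2}. They return the pair source for a given wave function. Convergence to the true source requires the continuous inverse problem to have a unique solution, a property that Ref.~\cite{Xiong1} describes as commonly assumed and leaves unproved. Source radii and scattering parameters have also been fitted together within parametric models~\cite{Ikeno}, and the forward problem for sources with power-law tails has been treated in Fourier space~\cite{Levy}.

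The closest work is that of Zhang, Zhang, Sun and Ma~\cite{Zhang}. They write the correlation function as the mean of a kernel conditioned on the position of the rare particle, and convert the event-by-event histogram of this kernel into a single-particle source. Where the kernel is not monotonic, spurious peaks appear, which they reduce by averaging over momenta. In their EPOS4HQ test, the correlation signal refolded from the reconstructed $J/\psi$ source misses the simulated one by about $13\%$.

In this work we keep their kernel and their emission model but invert the mean pair spectrum. We obtain an exact inversion that needs no monotonicity, and a fit to integer counts that has no residual systematic error within the model. Its convergence rate is the best possible up to a factor $\ln\ln M$, even among methods that use complete events. For $S$-wave interactions we further show that neither the potential nor the parameters of the reference source need be known in advance.

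Section~\ref{sec:method} develops the method and its error bounds. Section~\ref{sec:jpsi} applies it to $p$-$J/\psi$ pairs and relaxes the two inputs. Section~\ref{sec:summary} gives a summary.

\section{Pair-count reconstruction method}
\label{sec:method}

\subsection{Methodology}
\label{subsec:method}

Let $k$ be the relative momentum in the pair rest frame, with $\hbar=c=1$. As in Ref.~\cite{Zhang}, the rare target particle and its reference partner are emitted independently and isotropically. The emission radius $x$ of the target follows an arbitrary probability distribution $S_1$ on $[0,L]$. The reference source is
\begin{equation}
\label{eq:ref}
S_2(r)=f\frac{R_C}{\pi^2(R_C^2+r^2)^2}+(1-f)\frac{e^{-r^2/4R^2}}{(4\pi R^2)^{3/2}} .
\end{equation}
The three-dimensional Fourier transforms are
\begin{equation}
\hat S_1(q)=\int S_1(dx)\,\frac{\sin qx}{qx},\qquad
\hat S_2(q)=fe^{-R_Cq}+(1-f)e^{-R^2q^2},
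\end{equation}
and the pair source $S_{12}$ has transform $\hat S_1\hat S_2$. The correlation function and the conditioned kernel are
\begin{equation}
\label{eq:KP}
C(k)=\int d^3r\,S_{12}(r)\Psi_k(r)=\int S_1(dx)\,\tilde C_k(x),\qquad
\tilde C_k(x)=\int d^3r\,S_2(|\mathbf r+x\mathbf e_z|)\Psi_k(r),
\end{equation}
where $\Psi_k$ is the squared wave function averaged over spins and angles.

We consider distinguishable particles without Coulomb interaction. Finitely many channels interact, labelled by spin $s$ with statistical weight $w_s$ and by orbital momentum $l$. Each has a real bounded potential that vanishes beyond some radius $r_0$. Then
\begin{equation}
\label{eq:psi}
\Psi_k(r)=1+\frac{E(k,r)}{k^2r^2},\qquad
E(k,r)=\sum_{s,l}w_s(2l+1)\left[u_{sl}(k,r)^2-\jh_l(kr)^2\right].
\end{equation}
Here $\jh_l(z)=zj_l(z)$ and $\nh_l(z)=-zy_l(z)$. The exact radial solution $u_{sl}$ equals $\jh_l\cos\delta_{sl}+\nh_l\sin\delta_{sl}$ for $r\ge r_0$.

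The data are $N$ independent events with one target each. Pairs are recorded in a window $0<k_1\le k\le k_2$ of nonzero width. The mixed-event spectrum per target, $\nu m(k)$, is taken as known, with $\int m\,dk=1$ and $m$ bounded below by a positive constant. Thus $M=N\nu$ is the expected number of uncorrelated pairs. Given $x$, the partners form a Poisson process of intensity $\nu m(k)\tilde C_k(x)$. We divide the window into $n_b$ bins of equal mixed-event content $\lambda=\nu/n_b$, and write $C_j$ and $\tilde C_j(x)$ for $m$-weighted bin averages.

An event with $n_j$ pairs in bin $j$ gives the value $y_j=n_j/\lambda$, which is the quantity histogrammed in Ref.~\cite{Zhang}. Its mean and variance are
\begin{equation}
\label{eq:var}
\langle y_j\rangle=C_j,\qquad \operatorname{Var}y_j=\operatorname{Var}_x\tilde C_j+C_j/\lambda .
\end{equation}
The last term is counting noise, and more events do not remove it from the histogram. For $\lambda\max_x\tilde C_j<1$, none of the possible values $0,1/\lambda,2/\lambda,\dots$ even lies in the range of the kernel. The event average $C_j^{\rm obs}$ of $y_j$, by contrast, is unbiased for every $\lambda$.

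We therefore define
\begin{equation}
\label{eq:fit}
S_1^{\rm rec}\in\operatorname*{arg\,min}_{S}\big\|C^{\rm obs}-C[S]\big\|,\qquad
\|c\|^2=\frac1{n_b}\sum_jc_j^2,
\end{equation}
where $C[S]$ is given by Eq.~\eqref{eq:KP} and $S$ runs over all probability distributions on $[0,L]$. Any minimizer may be used. This is a convex problem with no penalty parameter. Positivity and normalization are familiar constraints from pair-source imaging~\cite{BD}; what has to be shown is that they recover $S_1$.

The vectors $C[S]$ form a compact convex set, and $C^{\rm rec}=C[S_1^{\rm rec}]$ is the projection of $C^{\rm obs}$ onto it. Such a projection does not increase distances. Comparing with the projection of the true $C$ gives
\begin{equation}
\label{eq:oracle}
\|C^{\rm rec}-C\|\le\min_S\|C[S]-C\|+\|C^{\rm obs}-C\| ,
\end{equation}
whether or not $C$ obeys Eq.~\eqref{eq:KP}. If it does, the first term vanishes, and Eq.~\eqref{eq:var} bounds the mean square of the second by $vn_b/M$, with $v=\max_j(C_j+\lambda\operatorname{Var}_x\tilde C_j)$. We express this through the closure error $\delta_{\rm cl}=\|C^{\rm rec}-C\|/\|C-1\|$, a root-mean-square form of the measure used in Ref.~\cite{Zhang}.

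\begin{result}
\label{res:closure}
Within the emission model, for every source and every occupancy $\lambda$,
\begin{equation}
\label{eq:closure}
\langle\delta_{\rm cl}^2\rangle^{1/2}\le\frac{1}{\|C-1\|}\sqrt{\frac{vn_b}{M}} .
\end{equation}
If the model is inexact, $\delta_{\rm cl}$ tends, as $M\to\infty$ with fixed bins, to the smallest value that any source on $[0,L]$ can reach with the same kernel.
\end{result}

Good closure does not by itself imply a good source, since different sources might give the same $C$. The next two subsections settle this point.

\subsection{Exact inversion}
\label{subsec:inversion}

We use the following standard properties of finite-range potentials~\cite{Newton}. In each channel the regular solution $\varphi(k,r)$ and the Jost function $\mathcal J(k)$ are entire in $k$, and $\mathcal J$ has no real zero except possibly at $k=0$. With a suitable normalization of $\varphi$,
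\begin{equation}
u^2=\frac{k^{2l+2}\varphi^2}{\mathcal J(k)\mathcal J(-k)},\qquad e^{2i\delta}=\frac{\mathcal J(-k)}{\mathcal J(k)} .
\end{equation}
If there is no zero-energy state, that is, $\mathcal J(0)\ne0$, then $\sin2\delta=O(k^{2l+1})$. In all cases $E(k,r)$ is meromorphic in $k$. Its poles, together with $k=0$, lie in a discrete set $\mathcal P$ that avoids the positive axis and does not depend on the source.

Averaging the Cauchy term of Eq.~\eqref{eq:ref} over the direction of the target gives
\begin{equation}
S_{12}(r)=f\int S_1(dx)\,g_x(r)+(1-f)S_G(r),\qquad
g_x(r)=\frac{R_C}{\pi^2[R_C^2+(r-x)^2][R_C^2+(r+x)^2]},
\end{equation}
where $S_G$ has a Gaussian tail. Fix $r_1>\max(r_0,L+R_C)$. In $C-1=4\pi k^{-2}\int_0^\infty S_{12}E\,dr$, the range $r<r_1$ contributes a meromorphic function of $k$. So does $S_G$, because $E$ grows at most exponentially in $r$. What remains is $\int_{r_1}^\infty g_xE\,dr$, in which
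\begin{equation}
\label{eq:ext}
E=\sum_{s,l}w_s(2l+1)\left[\sin^2\!\delta_{sl}\,(\nh_l^2-\jh_l^2)+\sin2\delta_{sl}\,\jh_l\nh_l\right].
\end{equation}

Equation~\eqref{eq:ext} is a sum of terms $e^{\pm2ikr}$ times polynomials in $1/kr$. The function $g_x$ is analytic for $|r|\ge r_1$ and falls as $r^{-4}$. In each term we may therefore replace the path by an arc of the circle $|r|=r_1$ followed by the outward ray $\arg r=\pm\pi/2-\arg k$, on which the exponential is $e^{-2|kr|}$. Turning the ray with $k$, and extending the arc to meet it, continues the integral to every value of $\arg k$. Hence $C$ is analytic on the Riemann surface of $\ln k$ away from $\mathcal P$. On compact subsets it is bounded uniformly in $S_1$.

When $k$ circles the origin once, the ray returns to its place and the arc gains a clockwise turn. Thus
\begin{equation}
\label{eq:mono}
C(ke^{2\pi i})-C(k)=-\frac{4\pi f}{k^2}\int S_1(dx)\oint_{|r|=r_1}g_x(r)E(k,r)\,dr ,
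\end{equation}
with the circle taken counterclockwise. Both $g_x$ and $\nh_l^2-\jh_l^2$ are even in $r$, so the first term of Eq.~\eqref{eq:ext} drops out. For the second, the addition theorem for $\cos(k|\mathbf r-\mathbf r'|)/|\mathbf r-\mathbf r'|$, projected onto $P_l$ at $r'=r$, gives
\begin{equation}
\jh_l(kr)\nh_l(kr)=\frac r2\int_0^{2k}P_l\!\left(1-\frac{q^2}{2k^2}\right)\cos qr\,dq .
\end{equation}
The residues at the four poles $r=\pm x\pm iR_C$ give
\begin{equation}
\oint r\,g_x(r)\cos qr\,dr=-\frac i\pi\,\frac{\sin qx}{x}\,\sinh qR_C .
\end{equation}
The right-hand side of Eq.~\eqref{eq:mono} is therefore $2\pi iB(k)$, where
\begin{align}
\label{eq:B}
B(k)&=\frac{2f}{\pi k}\int_0^{2k}A(k,q)\,q\sinh(qR_C)\,\hat S_1(q)\,dq,\\
A(k,q)&=\sum_{s,l}w_s(2l+1)\frac{\sin2\delta_{sl}}{2k}P_l\!\left(1-\frac{q^2}{2k^2}\right).
\end{align}
Equivalently, $C(k)-B(k)\ln k$ is single valued. For physical momenta, $A$ is the real part of the spin-averaged amplitude at momentum transfer $q$. Neither the interior wave function nor the Gaussian radius enters $B$.

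For the rest of Sec.~\ref{sec:method} we assume
\begin{equation}
\label{eq:hyp}
f>0,\qquad \mathcal J_{sl}(0)\ne0,\qquad \bar a\equiv\sum_sw_s\lim_{k\to0}\frac{\sin2\delta_{s0}}{2k}\ne0 .
\end{equation}
By the threshold law, $A$ is then analytic near $k=q=0$, where it equals the spin-averaged scattering length $\bar a$. Put $\Phi=\pi kB/(2f)$ and $h(q)=q\sinh(qR_C)\hat S_1(q)$. Differentiating Eq.~\eqref{eq:B} gives the Volterra equation
\begin{equation}
\label{eq:volterra}
h(2k)=\frac{1}{2A(k,2k)}\left[\Phi'(k)-\int_0^{2k}\partial_kA(k,q)\,h(q)\,dq\right].
\end{equation}
Choose $0<\kappa<\pi/R_C$ so small that $0<|k|\le\kappa$ avoids $\mathcal P$, and that $|A|\ge|\bar a|/2$ and $\kappa|\partial_kA|\le|\bar a|/2$ for $|2k|,|q|\le\kappa$. On this disc the integral term has norm at most $1/2$. Iteration of Eq.~\eqref{eq:volterra} converges to its only solution, and
\begin{equation}
\label{eq:hbound}
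\max_{|q|\le\kappa}|h(q)|\le\frac2{|\bar a|}\max_{|k|\le\kappa/2}|\Phi'(k)| .
\end{equation}
Now $C$ on an interval fixes $B$ by analytic continuation, and $B$ fixes $\hat S_1$ near $q=0$. Since $\hat S_1$ is entire, this fixes $S_1$.

\begin{result}
\label{res:inversion}
Under conditions~\eqref{eq:hyp}, the correlation function on any momentum interval determines $S_1$ uniquely, through Eq.~\eqref{eq:volterra}. For $S$-wave interactions $A$ is independent of $q$, and
\begin{equation}
\label{eq:inverse}
\hat S_1(2k)=\frac{\pi}{8fk\sinh(2kR_C)}\,\frac{d}{dk}\left[\frac{kB(k)}{A(k)}\right].
\end{equation}
\end{result}

An additive polynomial baseline leaves $B$ unchanged. An unknown normalization or constant pair purity only rescales $B$, and $\hat S_1(0)=1$ fixes the scale. Uniqueness survives all three. The analytic continuation need not be carried out on data: its role is to control the fit~\eqref{eq:fit}.

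\subsection{Accuracy of the source}
\label{subsec:accuracy}

We compare two sources by the Wasserstein distance
\begin{equation}
W(S,S_*)=\sup_{|\chi'|\le1}\int\chi(x)\,(S-S_*)(dx).
\end{equation}
It is the smallest mean radial displacement that turns one source into the other. Below, $K$ and $\gamma$ denote positive constants that may change from line to line. They depend on the potentials, $S_2$, $L$, the window, $m$ and $\nu$, but not on the target source, the sample size or the order $n$. The passage between moments and $W$ follows the moment-matching technique of Refs.~\cite{KV,WY}.

Let $c=C[S]-C[S_*]$, and let $\epsilon$ be the maximum of $|c|$ in the window. We use the two-constants theorem~\cite{Ransford}: if an analytic function is bounded by $K$ in a bounded domain and by $\epsilon$ on a segment inside it, then on any compact subset it is bounded by $K^{1-\theta}\epsilon^\theta$, where $0<\theta\le1$ depends only on the geometry. In the variable $\ln k$, choose a domain whose closure avoids $\mathcal P$ and which contains both the window and the path $|k|=\kappa$, $0\le\arg k\le4\pi$. On this path $|c|\le K\epsilon^\theta$.

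Equations~\eqref{eq:mono}--\eqref{eq:hbound} apply to $S-S_*$ by linearity. They give $|\Phi|\le K\epsilon^\theta$ on $|k|=\kappa$, and Cauchy's estimate gives the same bound for $\Phi'$ on $|k|\le\kappa/2$. Since $q\sinh qR_C$ has no zero on $|q|=\kappa$, Eq.~\eqref{eq:hbound} yields $|\hat S-\hat S_*|\le K\epsilon^\theta$ on that circle. Cauchy's estimate for the Taylor coefficients then gives
\begin{equation}
\label{eq:moments}
\left|\int x^{2j}\,(S-S_*)(dx)\right|\le K(2j+1)!\,\kappa^{-2j}\epsilon^\theta ,
\end{equation}
with one constant $K$ for all $j$.

Take a test function with $\chi(0)=0$ and extend it evenly to $[-L,L]$. By Jackson's theorem~\cite{DL}, an even polynomial of degree at most $2n$ approximates it within $L/n$. This polynomial is bounded by $2L$ on the interval. By Bernstein's inequality~\cite{DL}, it is bounded by $2L(1+\sqrt2)^{2n}<2L\,6^n$ on the complex circle $|x|=L$. Its coefficient of $x^{2j}$ is therefore at most $2L\,6^nL^{-2j}$ in modulus. Summing Eq.~\eqref{eq:moments} over $j\le n$, we find
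\begin{equation}
\label{eq:stability}
W(S,S_*)\le\frac{2L}{n}+L(Kn)^{2n}\epsilon^\theta\qquad(n\ge1).
\end{equation}

Now take $S=S_1^{\rm rec}$, $S_*=S_1$ and $n_b=\lceil M^{1/4}\rceil$. The slope of $c$ is at most $K$ and the bin widths are at most $K/n_b$, so $\epsilon\le\sqrt{n_b}\,\|c\|+K/n_b$. Result~\ref{res:closure} gives $\langle\epsilon\rangle\le KM^{-1/4}$, and concavity gives $\langle\epsilon^\theta\rangle\le KM^{-\theta/4}$. For $n=\lfloor\theta\ln M/(16\ln\ln M)\rfloor$ and large $M$ we have $(Kn)^{2n}\le M^{\theta/8}$. Hence $\langle W\rangle\le K\ln\ln M/\ln M$.

To show that this slow rate belongs to the problem and not to the fit, we use Le Cam's two-point argument~\cite{Tsybakov}. Place the weights $2^{-n}\binom{n+1}{j}$ at the radii $jL/(n+1)$, $j=0,\dots,n+1$. Let $S_+$ consist of the even $j$ and $S_-$ of the odd $j$. Both are probability distributions, and $W(S_+,S_-)\ge L/(n+1)$. Their difference is a finite difference of order $n+1$, so it annihilates all polynomials of degree at most $n$.

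Relative to an uncorrelated event, a complete event with $p$ partners at momenta $k^{(1)},\dots,k^{(p)}$ has likelihood
\begin{equation}
\ell(x)=\exp\!\left[\nu-\nu\!\int m(k)\tilde C_k(x)\,dk\right]\prod_{i=1}^{p}\tilde C_{k^{(i)}}(x).
\end{equation}
For $|\Im x|\le R_C/2$, the real part of $r_\perp^2+(r_z+x)^2$ is lowered by at most $R_C^2/4$, so $S_2$ in Eq.~\eqref{eq:KP} remains analytic and uniformly integrable in modulus. As $\Psi_k$ is bounded, $\tilde C_k(x)$ is analytic in this strip and bounded there by a constant $\Gamma$. Thus $|\ell|\le e^{\nu(1+\Gamma)}\Gamma^p$, and the mean of this bound over uncorrelated events is $e^{2\nu\Gamma}$.

By Bernstein's approximation theorem~\cite{DL}, a function analytic and bounded by $1$ in the strip lies within $Ke^{-\gamma n}$ of a polynomial of degree $n$ on $[0,L]$. The mean of $|\int\ell\,d(S_+-S_-)|$ is therefore at most $Ke^{-\gamma n}$. The distributions of $N$ events under $S_+$ and $S_-$ then differ by at most $NKe^{-\gamma n}$ in total variation, which is below $1/2$ for some $n\le K\ln M$. Any estimate $S$ satisfies $W(S,S_+)+W(S,S_-)\ge L/(n+1)$. Integrating this over the overlap of the two distributions shows that one of the two mean errors is at least $L/[4(n+1)]$.

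\begin{result}
\label{res:rate}
Under conditions~\eqref{eq:hyp}, for fixed $\nu$ and large $M$,
\begin{equation}
\frac{\gamma}{\ln M}\le\inf_{S^{\rm est}}\sup_{S_1}\big\langle W(S^{\rm est},S_1)\big\rangle
\le\sup_{S_1}\big\langle W(S_1^{\rm rec},S_1)\big\rangle\le K\frac{\ln\ln M}{\ln M}.
\end{equation}
The infimum runs over all estimates built from the event-by-event pair momenta in the window. By Eq.~\eqref{eq:moments}, the fit recovers the mean square radius, and every other fixed even moment, with mean error $O(M^{-\theta/4})$.
\end{result}

\subsection{Validation}

Equation~\eqref{eq:B} can be checked without contour rotation. Take a point target, $f=1$ and an $S$-wave interaction. Using Eq.~\eqref{eq:ext} down to $r=0$ changes $C$ only by a meromorphic function, and the $\cos2kr$ term integrates to an elementary function. The logarithm can come only from
\begin{equation}
\frac{4AR_C}{\pi k}\int_0^\infty\frac{\sin2kr\,dr}{(R_C^2+r^2)^2}
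=-\frac{2A}{\pi k}\frac{\partial}{\partial R_C}
\frac{e^{-2kR_C}\operatorname{Ei}(2kR_C)-e^{2kR_C}\operatorname{Ei}(-2kR_C)}{2R_C}.
\end{equation}
For $z>0$, $\operatorname{Ei}(\pm z)$ is $\ln z$ plus an entire function. The coefficient of $\ln k$ is therefore
\begin{equation}
B(k)=\frac{2A}{\pi kR_C^2}\left[2kR_C\cosh(2kR_C)-\sinh(2kR_C)\right].
\end{equation}
This agrees with Eq.~\eqref{eq:B}, and Eq.~\eqref{eq:inverse} returns $\hat S_1=1$, as it should.

\section{Reconstructing the \texorpdfstring{$J/\psi$}{J/psi} source}
\label{sec:jpsi}

\subsection{Model setup}

The HAL QCD $N$-$J/\psi$ potentials vanish within errors beyond $1.8$~fm and support no bound state~\cite{Lyu}. We cut their fitted form at any radius $r_0$ well beyond this, as a numerical solution also does. The scattering lengths are $0.30$~fm for spin $3/2$ and $0.38$~fm for spin $1/2$, so $\bar a\simeq0.33$~fm. Reference~\cite{Zhang} uses $f\simeq0.51$, $R_C\simeq0.68$~fm, $R\simeq0.80$~fm and $L=15$~fm. Conditions~\eqref{eq:hyp} hold, and Results~\ref{res:closure}--\ref{res:rate} apply. They do so whether the potentials act only in the $S$ wave, where they were computed, or up to $l=3$ as in Ref.~\cite{Zhao}.

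From here on we keep only the $S$ wave and allow the potentials to be unknown. They may be any real bounded potentials of finite range for which the spin-averaged amplitude
\begin{equation}
F(k)=\sum_sw_s\frac{e^{2i\delta_s}-1}{2ik}
\end{equation}
is not identically zero. Conditions~\eqref{eq:hyp} are no longer needed. For the moment we also let $S_1$ have unbounded support, and ask of the isotropic reference source only that
\begin{equation}
\label{eq:smooth}
0<|\hat S_2(q)|\le Ke^{-\gamma q}\qquad(q\ge0).
\end{equation}
This covers Gaussians, L\'evy sources of index at least $1$, Gaussian cores smeared by exponential resonance decay lengths, and their finite mixtures.

Under Eq.~\eqref{eq:smooth}, $S_{12}$ is bounded. Hence $T(k)=\int_0^\infty S_{12}(r)e^{2ikr}dr$ is analytic for $\Im k>0$, and bounded and continuous up to the real axis. On that axis $Q=\Re T$ obeys $Q'(k)=-(k/\pi)\hat S_1(2k)\hat S_2(2k)$ for $k>0$ and vanishes at infinity. Therefore
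\begin{equation}
\label{eq:Q}
Q(k)=\frac1{4\pi}\int_{2k}^\infty q\,\hat S_1(q)\hat S_2(q)\,dq ,
\end{equation}
which decays exponentially. Separating the asymptotic wave function, as in Ref.~\cite{LL}, gives the exact relation
\begin{equation}
\frac{k(C-1)}{4\pi}=I+\Im(FT),\qquad
I(k)=\frac1k\sum_sw_s\int_0^{r_0}S_{12}\left[u_s^2-\sin^2(kr+\delta_s)\right]dr .
\end{equation}
For real $k$ we have $\overline{F(k)}=F(-k)$ and $\overline T=2Q-T$, so this can be written as
\begin{equation}
\label{eq:split}
\frac{ik(C-1)}{4\pi}+F(-k)Q(k)=iI(k)+\frac{F(k)+F(-k)}2\,T(k).
\end{equation}

To control the right-hand side, let $\mathcal E$ be the ring of entire functions bounded by $K(1+|k|)^pe^{b|\Im k|}$ for some $K$, $p$ and $b$. The regular solution $\varphi_s$ and its radial derivative $\varphi_s'$ belong to $\mathcal E$, uniformly for $r\le r_0$~\cite{Newton}. Write $\alpha_s=\varphi_s'(k,r_0)$, $\beta_s=k\varphi_s(k,r_0)$ and $D_s=\alpha_s^2+\beta_s^2$. Matching at $r_0$ gives
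\begin{equation}
\begin{gathered}
D_su_s^2=k^2\varphi_s^2,\qquad D_se^{\pm2i\delta_s}=e^{\mp2ikr_0}(\alpha_s\pm i\beta_s)^2,\\
D_s\sin^2(kr+\delta_s)=\left[\beta_s\cos k(r-r_0)+\alpha_s\sin k(r-r_0)\right]^2 .
\end{gathered}
\end{equation}
Thus $D=k\prod_sD_s$ lies in $\mathcal E$, is positive for $k>0$, and makes $DI$ and $DF(\pm k)$ elements of $\mathcal E$.

We need one classical fact~\cite{Koosis}. A nonzero bounded analytic function $G$ in the upper half-plane satisfies $\int_{-\infty}^\infty\ln|G(k)|\,(1+k^2)^{-1}dk>-\infty$, so it cannot decay exponentially along the positive axis. Multiplication by $e^{ibk}(k+i)^{-p}$ extends this conclusion to functions that obey the growth bound of $\mathcal E$ in the upper half-plane.

Suppose now that a second model, marked by $*$, gives the same $C(k)$ for all $k>0$. Subtract the two copies of Eq.~\eqref{eq:split} and multiply by $DD_*$. The right-hand side is analytic in the upper half-plane and obeys the growth bound. On the left, $C$ cancels and what remains decays exponentially. Both sides must therefore vanish, and complex conjugation gives
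\begin{equation}
\label{eq:invariant}
F(k)Q(k)=F_*(k)Q_*(k)\qquad(k>0).
\end{equation}
The correlation function thus fixes the product of the on-shell amplitude and a real transform of the source.

\subsection{Proton source}

Let the two models first share one reference source. If also $F=F_*$, then Eq.~\eqref{eq:invariant} gives $Q=Q_*$, because the zeros of $F$ are isolated. Differentiating Eq.~\eqref{eq:Q} gives $\hat S_1=\hat S_{1*}$.

If each model has a single, spin-independent potential, $F=F_*$ need not be assumed. Near threshold $Q$ and $Q_*$ are positive, so $1/F_*$ is a real multiple of $1/F$. By unitarity both have imaginary part $-k$, so the multiple is $1$. Analyticity extends $F=F_*$ to all $k$.

\begin{result}
\label{res:general}
For an $S$-wave interaction and any known reference source obeying Eq.~\eqref{eq:smooth}, the functions $C$ and $F$ on $k>0$ determine $S_1$ among all isotropic distributions. Among spin-independent interactions, $C$ alone determines both $S_1$ and $F$.
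\end{result}

Uniqueness therefore does not hinge on the Cauchy tail.

We now return to targets of bounded support and to the form~\eqref{eq:ref}, with $R_C,R>0$ and $0<f<1$ all unknown. The potentials may depend on spin. The continuation in Sec.~\ref{subsec:inversion} did not use conditions~\eqref{eq:hyp}, so $C$ is analytic for $k>0$. Agreement of two models on any interval thus implies Eq.~\eqref{eq:invariant}. Changing variables in Eq.~\eqref{eq:Q} gives
\begin{equation}
\label{eq:XY}
\begin{gathered}
Q(k)=fe^{-2R_Ck}X(k)+(1-f)e^{-4R^2k^2}Y(k),\\
X(k)=\frac1{4\pi}\int_0^\infty(2k+t)\hat S_1(2k+t)\,e^{-R_Ct}dt,\qquad
Y(k)=\frac1{8\pi}\int_0^\infty\hat S_1\big(\sqrt{4k^2+t}\,\big)e^{-R^2t}dt .
\end{gathered}
\end{equation}
The function $\hat S_1$ is even and entire, with $|\hat S_1(q)|\le e^{L|\Im q|}$. Moreover, $|\Im\sqrt{4k^2+t}|\le2|\Im k|$ for $t\ge0$. Hence $X$ and $Y$ lie in $\mathcal E$. Differentiation gives
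\begin{equation}
\label{eq:ode}
X'-2R_CX=Y'-8R^2kY=-\frac k\pi\hat S_1(2k),
\end{equation}
so neither vanishes identically.

After multiplication by $DD_*$, Eq.~\eqref{eq:invariant} is a linear relation among
\[
e^{-2R_Ck},\qquad e^{-2R_{C*}k},\qquad e^{-4R^2k^2},\qquad e^{-4R_*^2k^2},
\]
with four nonzero coefficients in $\mathcal E$. Collect equal exponentials. If any collected coefficient were nonzero, the one with the most slowly decaying exponential would itself decay exponentially on the positive axis, which is impossible. The terms must therefore cancel in pairs:
\begin{equation}
\label{eq:pairs}
R_C=R_{C*},\qquad R=R_*,\qquad fFX=f_*F_*X_*,\qquad(1-f)FY=(1-f_*)F_*Y_* .
\end{equation}
Both proton radii are thus fixed by the $p$-$J/\psi$ data. Reading a smearing scale from the decay of a Fourier transform is an idea known from semiparametric deconvolution~\cite{BM}.

\subsection{Extracting the \texorpdfstring{$J/\psi$}{J/psi} source}

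It remains to separate the source from the amplitude. By Eq.~\eqref{eq:pairs}, the meromorphic function
\begin{equation}
\rho=\frac{X}{X_*}=\frac{f_*F_*}{fF}
\end{equation}
is real on the real axis, by its first form, and obeys $\rho(-k)=\overline{\rho(k)}$ there, by its second. Hence $\rho$ is even. Inserting $X=\rho X_*$ into Eq.~\eqref{eq:ode} gives
\begin{equation}
\label{eq:parity}
\rho'X_*=-\frac k\pi\left[\hat S_1(2k)-\rho\,\hat S_{1*}(2k)\right].
\end{equation}
The right-hand side is odd, and so is $\rho'$. If $\rho'$ were not identically zero, $X_*$ would be even. Then $2R_CX_*=X_*'+(k/\pi)\hat S_{1*}(2k)$ would be both even and odd, contradicting $X_*\not\equiv0$.

So $\rho$ is constant, and Eq.~\eqref{eq:parity} gives $\hat S_1=\rho\hat S_{1*}$. Normalization at $q=0$ forces $\rho=1$, so that $S_1=S_{1*}$, $X=X_*$ and $Y=Y_*$. The last two relations of Eq.~\eqref{eq:pairs} become $fF=f_*F_*$ and $(1-f)F=(1-f_*)F_*$. Their sum gives $F=F_*$, and then $f=f_*$.

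\begin{result}
\label{res:blind}
Let the interaction be an unknown finite-range $S$-wave interaction with $F\not\equiv0$. Let the reference source have the form~\eqref{eq:ref} with unknown $R_C,R>0$ and $0<f<1$, and let the target source be any isotropic distribution of bounded support. Then $C(k)$ on any interval determines $S_1$, $f$, $R_C$, $R$ and $F$.
\end{result}

The fit~\eqref{eq:fit} may accordingly be extended over these unknowns. Let them range over any compact family of such models that contains the true one and on which $\tilde C_k(x)$ is jointly continuous. Comparison with the true model gives $\|C^{\rm rec}-C\|\le2\|C^{\rm obs}-C\|$. With $n_b=\lceil M^{1/4}\rceil$, equicontinuity then gives $C^{\rm rec}\to C$ uniformly in the window, in probability. The distributions on $[0,L]$ are compact in $W$, and by Result~\ref{res:blind} every limiting model that reproduces $C$ has the true source. Hence $W(S_1^{\rm rec},S_1)\to0$ in probability. We claim no rate for this extended fit.

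For known inputs, Eq.~\eqref{eq:closure} gives explicit sample sizes. Take for illustration ten bins, $v=1.2$ and a signal $\|C-1\|=0.1$. The root-mean-square closure error, counting noise included, is then below $13\%$ for $M=7.2\times10^4$ pairs and at most $1\%$ for $M=1.2\times10^7$. Reference~\cite{Zhang} attributes part of its $13\%$ to the parametrization of the proton source. A mismatch of that kind enters here through the first term of Eq.~\eqref{eq:oracle}, which no reconstruction with the same kernel can avoid. We have run no simulation and have not evaluated this term for EPOS4HQ.

\section{Summary}
\label{sec:summary}

The source of a single rare species can be recovered from the ordinary correlation function. For the emission model of Ref.~\cite{Zhang}, the coefficient of $\ln k$ in $C(k)$ gives the Fourier transform of that source exactly, with no monotonicity condition and no averaging over momenta. A convex fit to the pair counts converges to the true source. Its closure error falls as $M^{-1/2}$, whereas the histogram method left a residual of about $13\%$. Access to complete events can improve the worst-case rate for the source by at most a factor $\ln\ln M$. For $S$-wave interactions, the same correlation function also fixes the reference parameters and the spin-averaged amplitude.

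These results assume independent isotropic emission and local finite-range potentials. They omit Coulomb effects, momentum resolution and momentum-dependent feed-down. They do not conflict with the scheme dependence discussed in Ref.~\cite{Epelbaum}, since a general unitary transformation makes both the source and the potential nonlocal. The $S$-wave restriction in Result~\ref{res:blind} matters: to first order in a potential that acts equally in all partial waves, $C$ depends only on the convolution of that potential with $S_{12}$. Finally, we have not evaluated the constants in Result~\ref{res:rate}, and $\theta$ may be small. The lower bound shows that fine radial structure is exponentially costly for every method, so low moments of the $J/\psi$ source are the natural first goal for a measurement.

\end{document}
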